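\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\teq}{\mathrm{eq}}
\newcommand{\tle}{\mathrm{le}}

\title{Rigidity of automatic and contextfree linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  We prove that rigidity is $\Pi^1_1$-complete for word automatic
  linear orders and for deterministic contextfree linear orders. For
  scattered tree automatic linear orders, it has the Turing degree
  $\mathbf 0^{(\omega^\omega)}$. We also prove that isomorphism of
  scattered contextfree linear orders is undecidable: true arithmetic
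  reduces to it, even for deterministic languages and rigid orders.
\end{abstract}

\section{Introduction}

An automatic structure is given by finite automata that recognize its
universe and its relations. Its first-order theory is decidable
\cite{KhoN95,BluG04}, but properties that quantify over mappings can be
very hard. Linear orders show both sides. Isomorphism is decidable for
word automatic ordinals~\cite{KhoRS05} and for lexicographically
ordered regular languages~\cite{Tho86}. Kuske, Liu, and
Lohrey~\cite{KusLL13} proved it $\Sigma^1_1$-complete for word
automatic linear orders, and also for \emph{contextfree} linear orders,
i.e., lexicographically ordered contextfree languages.

Much less is known about automorphisms. A structure is \emph{rigid} if
the identity is its only automorphism. Kuske~\cite{Kus12} showed that
rigidity is decidable for lexicographically ordered regular languages,
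$\Pi^0_1$-hard for scattered word automatic and for scattered
deterministic contextfree orders, and $\Pi^0_2$-hard for scattered tree
automatic orders. To our knowledge, no better lower bounds have been
published, even for orders that are not scattered. The upper bounds are
$\Pi^1_1$ in general and level $\omega^\omega$ of the hyperarithmetical
hierarchy in the scattered tree automatic case, and \cite{Kus12} lists
these gaps as open questions. The reductions from \cite{KusLL13} do not
close them, since they use shuffle sums and therefore produce
automorphisms regardless of the answer.

For scattered contextfree orders, the isomorphism problem has been open
as well. Gelle and Iv\'an~\cite{GelI20} solved it for rank one. The
deterministic contextfree orders are the frontiers of the trees
generated by first-order recursion schemes \cite{Cou78,BloE11}.
Equality of these trees is decidable~\cite{Sen01}, unlike that of trees
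generated by higher-order schemes~\cite{XiaS26}.

We prove the following results.
\begin{enumerate}[(1)]
\item Rigidity is $\Pi^1_1$-complete for word automatic and for tree
  automatic linear orders (Theorem~\ref{T-word}), and for deterministic
  contextfree linear orders (Theorem~\ref{T-cf}).
\item For scattered deterministic contextfree linear orders, true
  arithmetic reduces to isomorphism and to rigidity
  (Theorem~\ref{T-cf-scattered}).
\item Rigidity of scattered tree automatic linear orders has the degree
  $\mathbf 0^{(\omega^\omega)}$ (Theorem~\ref{T-tree}).
\item For scattered word automatic linear orders of polynomial growth,
  isomorphism is in $\Pi^0_1$ and rigidity is in $\Pi^0_2$
  (Theorem~\ref{T-poly}).
\end{enumerate}
This settles three of the four rigidity problems from \cite{Kus12}. We
do not settle the fourth, which concerns scattered word automatic
orders; (4) is a partial result on it.

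The difficulty in the lower bounds is to create isomorphisms on one
kind of instance without creating automorphisms on the other. For word
automatic orders, we give every point a name that is spelled,
recursively, with the two orders to be compared. The names can be told
apart precisely if these orders are not isomorphic. For the other lower
bounds, we treat pairs of orders as truth values and obtain a
disjunction from shifts of $\bZ$-indexed sums. This disjunction passes
to direct limits, which yields existential quantifiers, and it
preserves rigidity as long as witnesses are unique.

We take the delimiter $\delta$ and the idea behind the operation
$\bowtie$ below from \cite{Kus12}, and the coding of polynomials by
finite intervals from \cite{KusLL13}. Iterated $\bZ$-indexed sums and
their limits are established tools in computable structure theory and
descriptive set theory \cite{AshK00,CleC22}.

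\section{Preliminaries}

\subsection{Tree and word automatic structures}

The \emph{convolution} $u\otimes v$ of two words or finite trees is
their superposition, padded with a new symbol. A relation is
\emph{automatic} if the convolutions of its tuples form a regular
language or, equivalently, an MSO-definable one. A structure is
\emph{word} or \emph{tree automatic} if its universe is a regular set of
words or trees and its relations are automatic. Word automatic
structures are also tree automatic. Relations defined by first-order
formulas are effectively automatic, even if the quantifier ``there are
infinitely many'' is allowed~\cite{BluG04}. Trees of any fixed arity
can be coded by binary ones, so we will use both.

Hardness for a class of orders means that a many-one reduction produces
presentations of orders from this class. Upper bounds assume that the
input presents an order from the class. For the hyperarithmetical and
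analytical hierarchies, see \cite{Rog67,AshK00}.

\subsection{Linear orders}

All orders are countable. We write $\underline n$, $\omega$,
$\omega^*$, and $\zeta$ for the order with $n$ elements and the orders
of the non-negative, the non-positive, and all integers. The order
$\cL\cdot\cI$ is the sum $\sum_{i\in\cI}\cL$. An order is
\emph{scattered} if the rationals do not embed into it. Sums of
scattered orders along scattered orders are scattered. The order
$\delta=\omega\cdot\omega^*$ is rigid and scattered, has no endpoints,
and is isomorphic to $(10^+1^+0;\le_\lex)$.

On any linear order, let $\sim_0$ be equality. Let $x\sim_{\alpha+1}y$
if the interval between $x$ and $y$ meets only finitely many
$\sim_\alpha$-classes, and take unions at limit ordinals. The classes
$[x]_\alpha$ are convex. The $\sim_\alpha$-classes within one
$\sim_{\alpha+1}$-class form a finite order, $\omega$, $\omega^*$, or
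$\zeta$. The $\sim_1$-classes of $\omega\cdot\cI$ and $\zeta\cdot\cI$
are the copies of $\omega$ and $\zeta$, so both orders determine $\cI$.
The \emph{rank} of a scattered order is the least $\alpha$ such that
all points are $\sim_\alpha$-equivalent. It is finite for word
automatic orders~\cite{KhoRS05} and below $\omega^\omega$ for tree
automatic ones~\cite{Hus13}.

A \emph{labeled order} is a linear order whose points are labeled by
positive integers, called \emph{letters}. A letter also denotes the
one-point order with this label. For $\gamma\ge1$, the letters
$\gamma_n=(n+\gamma)^2+\gamma$ with $n\in\bN$ form the
\emph{series}~$\gamma$. Different pairs $(\gamma,n)$ give different
letters. We denote series by symbols such as $a$, $\#$, and $\$$, and
call a series or its letters \emph{fresh} if the series has not been
used before.

\begin{lemma}\label{L-split}
  Let $U=\sum_{i\in\cI}(\#+U_i)$ and $V=\sum_{j\in\cJ}(\#+V_j)$, where
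  the letter $\#$ occurs in no $U_i$ and no $V_j$. The isomorphisms
  $U\to V$ are exactly the maps composed of an isomorphism
  $g:\cI\to\cJ$ and isomorphisms $U_i\to V_{g(i)}$.
\end{lemma}

\begin{proof}
  The points labeled $\#$ form a copy of $\cI$, and $U_i$ consists of
  the points above the $i$-th of them and below all later ones. The
  same holds in $V$.\qed
\end{proof}

For a fresh letter $\#$, set
\[
  U\bowtie V=(\#+U)\cdot\omega^*+(\#+V)\cdot\omega\,.
\]
By Lemma~\ref{L-split}, $U\bowtie V$ is not rigid if $U\cong V$. It is
rigid if $U$ and $V$ are rigid and not isomorphic.

Labels can be removed as follows. For $U$ with labeling $\lambda$, let
\[
  \lin(U)=\sum_{x\in U}\bigl(\underline{\lambda(x)}+\delta\bigr)\,.
\]
This linear order is scattered if $U$ is.

\begin{lemma}\label{L-lin}
  We have $\lin(U)\cong\lin(V)$ if and only if $U\cong V$, and
  $\lin(U)$ is rigid if and only if $U$ is rigid.
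\end{lemma}

\begin{proof}
  Since $\delta$ has no endpoints, the finite $\sim_1$-classes of
  $\lin(U)$ are exactly the sets $\underline{\lambda(x)}$. They
  determine the summands as in Lemma~\ref{L-split}, and every summand
  is rigid. Hence the isomorphisms $\lin(U)\to\lin(V)$ correspond
  bijectively to the isomorphisms $U\to V$.\qed
\end{proof}

The last lemma allows us to treat bracketed intervals as single
letters. Fix two letters $\langle$ and $\rangle$ and a set of further
letters called \emph{placeholders}.

\begin{lemma}\label{L-subst}
  Suppose that brackets and placeholders occur in $P$ and $Q$ only in
  intervals of the form $\langle+X+\rangle$ with a placeholder $X$. Let
  $P'$ and $Q'$ arise by replacing each placeholder $X$ by a labeled
  order $W_X$ that contains neither of the two brackets. Let $\theta$
  rename the placeholders such that $\theta X=\theta Y$ if and only if
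  $W_X\cong W_Y$. Then the isomorphisms $P'\to Q'$ are exactly the maps
  composed of an isomorphism $\theta P\to\theta Q$ and isomorphisms
  between the orders inserted at corresponding points.
\end{lemma}

\begin{proof}
  The inserted orders are the intervals between an opening bracket and
  the next closing bracket. An isomorphism therefore maps them onto
  each other, and the remaining points to the remaining points. The
  converse is clear.\qed
\end{proof}

\section{Automorphisms of linear orders on words}

\subsection{Arbitrary regular universe}

Let $\cA=(A;\le_A)$ and $\cB=(B;\le_B)$ be non-empty word automatic
linear orders with $A,B\subseteq\Sigma^+$. Let $T$ be the set of
non-empty sequences $(x_1,y_1)\cdots(x_d,y_d)$ of pairs of words from
$\Sigma^+$ such that
\[
  x_1\in A\quad\text{and}\quad
  x_{i+1}\in\begin{cases}A&\text{if }x_i=y_i\\ B&\text{otherwise.}\end{cases}
\]
The \emph{kind} of $t\in T\cup\{\varepsilon\}$ is $\cA$ if $t$ is empty
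or its last pair has equal entries, and $\cB$ otherwise. The
\emph{children} of $t$ are the sequences $t(x,y)\in T$. We order them
first by $x$, according to the kind $\mathcal K$ of $t$, and then
length-lexicographically by $y$. So they form the order
$\omega\cdot\mathcal K$. We extend this lexicographically to $T$, with
every sequence preceding its extensions, and label each sequence by its
length.

\begin{lemma}\label{L-names}
  If $\cA\not\cong\cB$, then $T$ is rigid. If $\cA\cong\cB$ and $\cA$
  is not rigid, then $T$ is not rigid.
\end{lemma}

\begin{proof}
  Let $\cA\not\cong\cB$ and let $f$ be an automorphism of $T$. Let $t$
  have length $d$. A point $z>t$ extends $t$ if and only if all labels
  in the interval $(t,z]$ exceed $d$. Hence $f$ maps the children of
  $t$ onto those of $f(t)$. Since
  $\omega\cdot\cA\not\cong\omega\cdot\cB$, the map $f$ preserves kinds.

  Suppose that $t$ is empty or $f(t)=t$. Then $f$ restricts to an
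  automorphism of the order $\omega\cdot\mathcal K$ of children of $t$.
  It permutes the copies of $\omega$, so $f(t(x,y))=t(g(x),y)$ for some
  map $g$. The sequence $t(x,x)$ has kind $\cA$. So has its image
  $t(g(x),x)$, which means $g(x)=x$. Thus $f$ fixes all children of
  $t$. By induction on the length, $f$ is the identity.

  Now let $g:\cB\to\cA$ be an isomorphism. Define $h$ by
  $h(\varepsilon)=\varepsilon$ and
  \[
    h(t(x,y))=\begin{cases}h(t)(x,y)&\text{if $t$ has kind }\cA\\
    h(t)(g(x),y)&\text{otherwise.}\end{cases}
  \]
  This map sends the children of $t$ isomorphically onto all one-step
  extensions of $h(t)$ in $(A\times\Sigma^+)^+$. It is therefore an
  isomorphism from $T$ onto this set, ordered lexicographically and
  labeled by length. There, a non-trivial automorphism of $\cA$ can be
  applied to the entry $x_1$.\qed
\end{proof}

\begin{lemma}\label{L-names-automatic}
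  From presentations of $\cA$ and $\cB$, one can compute a word
  automatic presentation of $\lin(T)$.
\end{lemma}

\begin{proof}
  Write $t\in T$ as the word
  $\hat t=(x_1\otimes y_1)\$\cdots(x_d\otimes y_d)\$$. These words form
  a regular language, since $x_i=y_i$ can be checked letter by letter.
  If two sequences first differ in their $i$-th pairs, these pairs
  start at the same position of the two words. An automaton can
  therefore find them, remember the kind of the common prefix, and
  compare them. So the order of $T$ is automatic.

  Represent the summand of $t$ in $\lin(T)$ by the words
  $\hat t\otimes v$, where either $v=0^n$ and the $n$-th letter of
  $\hat t$ is $\$$, or $v\in10^+1^+0$. Under the lexicographic order,
  these words $v$ form $\underline d+\delta$. It remains to compare
  first by $\hat t$ and then by $v$.\qed
\end{proof}

\begin{theorem}\label{T-word}
  Rigidity of word automatic linear orders is $\Pi^1_1$-complete, and
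  so is rigidity of tree automatic linear orders.
\end{theorem}

\begin{proof}
  Rigidity of computable structures is a $\Pi^1_1$-property. By
  \cite{KusLL13}, the set of pairs of presentations of non-isomorphic
  word automatic linear orders $\cA,\cB$ is $\Pi^1_1$-complete. We may
  assume both orders non-empty. Replacing them by the word automatic
  orders $\zeta\cdot\cA$ and $\zeta\cdot\cB$ does not change whether
  they are isomorphic, and it makes the first one non-rigid. Then
  $\lin(T)$ is rigid if and only if $\cA\not\cong\cB$ by
  Lemmas~\ref{L-lin} and~\ref{L-names}.
  Lemma~\ref{L-names-automatic} completes the reduction.\qed
\end{proof}

\begin{corollary}
  Some word automatic linear order has non-trivial automorphisms, but
  no hyperarithmetical one.
\end{corollary}

\begin{proof}
  By a theorem of Kleene (see \cite{Rog67,AshK00}), the existence of a
  hyperarithmetical function with an arithmetical property is a
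  $\Pi^1_1$-condition. Non-rigidity is not, by
  Theorem~\ref{T-word}.\qed
\end{proof}

\subsection{Universe of polynomial growth}

A word automatic structure has \emph{polynomial growth} if its universe
contains only polynomially many words of each length (see
\cite{Bar07,Blu25}). The orders used for the $\Pi^0_1$-hardness of
rigidity in \cite{Kus12} are of this kind. Every such structure is
first-order interpretable, on tuples, in $(\bN;\le,\equiv_p)$ for some
$p\ge1$~\cite{Bar07}. By quantifier elimination, the type of a tuple
over $(\bN;\le,\equiv_p)$ is determined by its order, its residues
modulo~$p$, and the distances, finite or infinite, between its entries
and from~$0$. So there are only countably many types.

Let $\cL^{(n)}$ be the expansion of the linear order $\cL$ by
$\sim_1,\dots,\sim_n$. If $\cL$ is word automatic, then these relations
are effectively automatic: to express ``finitely many classes'', count
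their length-lexicographically least elements.

\begin{lemma}\label{L-poly}
  Let $\cA$ be a non-empty scattered word automatic linear order of
  polynomial growth and rank at most $n$. If $\cA^{(n)}$ and
  $\cB^{(n)}$ are elementarily equivalent, then $\cA\cong\cB$.
\end{lemma}

\begin{proof}
  We use induction on $n$, the case $n=0$ being trivial. In both
  orders, all points are $\sim_n$-equivalent. Consider the Boolean
  algebra of subsets of $\cA^{(n)}$ definable without parameters. Each
  of its ultrafilters extends, via the interpretation, to a type over
  $(\bN;\le,\equiv_p)$. So it has only countably many ultrafilters and
  therefore contains an atom, defined by some formula $\vartheta$.
  Choose $a\in\cA$ and $b\in\cB$ satisfying $\vartheta$. For each
  $\psi$, one of the sentences $\forall x(\vartheta\to\psi)$ and
  $\forall x(\vartheta\to\neg\psi)$ holds in both structures. Hence $a$
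  and $b$ satisfy the same formulas.

  For $i\in\bZ$, let $\cA_i$ be the $\sim_{n-1}$-class $i$ steps from
  that of $a$, and define $\cB_i$ likewise from $b$. The same formula
  defines both. So $\cA_i$ exists if and only if $\cB_i$ does, and then
  $\cA_i^{(n-1)}$ and $\cB_i^{(n-1)}$ are elementarily equivalent.
  Since $\cA_i$ is a regular subset of $\cA$, the induction hypothesis
  gives $\cA_i\cong\cB_i$. Summing over $i$ yields $\cA\cong\cB$.\qed
\end{proof}

\begin{theorem}\label{T-poly}
  For scattered word automatic linear orders of polynomial growth,
  isomorphism belongs to $\Pi^0_1$ and rigidity to $\Pi^0_2$.
\end{theorem}

\begin{proof}
  The rank $n$ can be computed and the theories of the expansions are
  decidable. So Lemma~\ref{L-poly} gives the first claim.

  For a non-trivial automorphism, let $m<n$ be maximal such that it
  moves some $\sim_m$-class. It then maps the surrounding
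  $\sim_{m+1}$-class onto itself. The $\sim_m$-classes $C_i$ in it must
  therefore form $\zeta$, and there is $p\ge1$ with $C_i\cong C_{i+p}$
  for all $i\in\bZ$. Conversely, any such class yields a non-trivial
  automorphism. Presentations of the $C_i$ can be computed from $m$,
  $i$, and a point of $C_0$. By the first claim, non-rigidity is thus
  in $\Sigma^0_2$.\qed
\end{proof}

\section{Isomorphisms and automorphisms of contextfree linear orders}

\subsection{Pairs of orders as truth values}

A \emph{test} is a pair $(U,V)$ of labeled orders. It \emph{succeeds}
if $U\cong V$. It is \emph{rigid} or \emph{scattered} if both $U$ and
$V$ are. We define connectives on tests, each application of which uses
fresh series. They are all built from sums along scattered orders and
therefore preserve scatteredness.

For tests $\tau_i=(S_i,T_i)$ with $i\in\bN$ or $i\in\{0,1\}$, set
\[
  \bigwedge_i\tau_i=\Bigl(\sum_i(\#+S_i),\ \sum_i(\#+T_i)\Bigr)\,.
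\]
By Lemma~\ref{L-split}, this test succeeds if and only if all $\tau_i$
succeed, and it is rigid if all $\tau_i$ are.

For the disjunction, let $B(X,Y)=\#+X+\$+Y$. We define
$(U,V)\vee(S,T)=(U',V')$ by
\begin{align*}
  U'&=B(V,T)\cdot\omega^*+B(U,S)+B(V,T)\cdot\omega\,,\\
  V'&=B(V,T)\cdot\omega^*+B(V,S)+B(U,T)+B(V,T)\cdot\omega\,.
\end{align*}
We identify $U$ with its copy in the summand $B(U,S)$ of $U'$, and $V$
with its copy in the summand $B(V,S)$ of $V'$.

\begin{lemma}\label{L-or}
  \begin{enumerate}[(i)]
  \item $(U',V')$ succeeds if and only if $(U,V)$ or $(S,T)$ succeeds.
  \item Every isomorphism $U\to V$ extends to an isomorphism $U'\to V'$.
  \item If both tests are rigid and at most one of them succeeds, then
    $(U',V')$ is rigid.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Lemma~\ref{L-split}, an isomorphism consists of a shift of $\bZ$
  and isomorphisms between corresponding summands. Moreover,
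  $B(X,Y)\cong B(X',Y')$ if and only if $X\cong X'$ and $Y\cong Y'$.

  If $U\cong V$, then the shift that matches $B(U,S)$ with $B(V,S)$
  matches all summands with isomorphic ones. This proves (ii). If
  $S\cong T$, the same holds for the shift that matches $B(U,S)$ with
  $B(U,T)$. If neither test succeeds, no summand of $V'$ is isomorphic
  to $B(U,S)$. This proves (i).

  Under the assumptions of (iii), both $U'$ and $V'$ have a finite,
  non-empty set of summands not isomorphic to $B(V,T)$. So only the
  trivial shift can occur in an automorphism, and all summands are
  rigid.\qed
\end{proof}

Now let $\tau_i=(S_i,T_i)$ for $i\in\bN$, and let $\#$ and $\$$ be
fresh series. Starting from the one-point orders
$(U_0,V_0)=(a_0,a_1)$, set
\[
  (U_{i+1},V_{i+1})=(U_i,V_i)\vee\tau_i\,,
\]
where this disjunction uses the letters $\#_i$ and $\$_i$. Then
$U_{i+1}=L_i+U_i+R_i$ for suitable $L_i$ and $R_i$, and similarly for
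$V_{i+1}$. We define $\bigvee_i\tau_i=(U_\infty,V_\infty)$ as the pair
of unions of these two chains. Thus
\begin{equation}\label{eq:limit}
  U_\infty=(\cdots+L_1+L_0)+U_0+(R_0+R_1+\cdots)\,.
\end{equation}

\begin{lemma}\label{L-exists}
  The test $\bigvee_i\tau_i$ succeeds if and only if some $\tau_i$
  succeeds. It is rigid if all $\tau_i$ are rigid and at most one of
  them succeeds.
\end{lemma}

\begin{proof}
  By Lemma~\ref{L-or}(i), $U_i\cong V_i$ if and only if $\tau_j$
  succeeds for some $j<i$. Such an isomorphism extends step by step to
  an isomorphism $U_\infty\to V_\infty$ by Lemma~\ref{L-or}(ii).

  Conversely, $U_i$ contains no letter $\#_j$ or $\$_j$ with $j\ge i$,
  and its two neighbors are labeled $\#_i$ and $\$_i$. So it is a
  maximal convex set without these letters, and so is $V_i$. Two such
  sets are equal or disjoint. An isomorphism $f:U_\infty\to V_\infty$
  maps the point of $U_0$ into $V_i$ for all large $i$. Hence
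  $f(U_i)=V_i$ for these $i$.

  In the same way, an automorphism of $U_\infty$ maps $U_i$ onto itself
  for all large $i$. If at most one $\tau_i$ succeeds,
  Lemma~\ref{L-or}(iii) applies in every step, so all $U_i$ are rigid.
  The automorphism is then the identity. The argument for $V_\infty$ is
  the same.\qed
\end{proof}

We apply this to formulas built with $\neg$, $\wedge$, and $\forall$
from equations $p=q$ between polynomials over $\bN$. For use in
Section~\ref{S-trees}, we also allow atoms $Z(y,z)$ for a binary
relation~$Z$. We then assume that rigid and scattered tests
$\rho^+(j,c)$ and $\rho^-(j,c)$ over finitely many series are given
that succeed if and only if $(j,c)\in Z$ and $(j,c)\notin Z$,
respectively.

Let $\teq(p,q)=(a_p,a_q)$ and $\tle(p,q)=\bigvee_u\teq(p+u,q)$. For a
formula $\varphi$ and values of its free variables, define tests
$\tau^+_\varphi$ and $\tau^-_\varphi$ by
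$\tau^\pm_{Z(y,z)}=\rho^\pm(y,z)$,
$\tau^\pm_{\neg\varphi}=\tau^\mp_\varphi$, and
\begin{align*}
  \tau^+_{p=q}&=\teq(p,q)\,, &
  \tau^-_{p=q}&=\tle(p+1,q)\vee\tle(q+1,p)\,,\\
  \tau^+_{\varphi\wedge\psi}&=\tau^+_\varphi\wedge\tau^+_\psi\,, &
  \tau^-_{\varphi\wedge\psi}&=\tau^-_\varphi\vee(\tau^+_\varphi\wedge\tau^-_\psi)\,,\\
  \tau^+_{\forall y\varphi}&=\bigwedge_y\tau^+_\varphi(y)\,, &
  \tau^-_{\forall y\varphi}&=\bigvee_y\Bigl(\tau^-_\varphi(y)\wedge
    \bigwedge_z\bigl(\tle(y,z)\vee(\tle(z+1,y)\wedge\tau^+_\varphi(z))\bigr)\Bigr)\,.
\end{align*}
Each occurrence of a connective in these definitions has its own
series, the same for all values of the variables.

\begin{proposition}\label{P-tests}
  The tests $\tau^\pm_\varphi(\bar m)$ are rigid and scattered. The
  test $\tau^+_\varphi(\bar m)$ succeeds if and only if
  $\varphi(\bar m)$ is true, and $\tau^-_\varphi(\bar m)$ succeeds if
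  and only if it is false.
\end{proposition}

\begin{proof}
  This follows by induction from Lemmas~\ref{L-or} and~\ref{L-exists},
  because in each disjunction at most one member succeeds. In
  $\tau^-_{\forall y\varphi}$, this member belongs to the least $y$ for
  which $\varphi$ fails.\qed
\end{proof}

\subsection{Scattered orders}

A \emph{scheme} is a finite system of equations $F(x_1,\dots,x_n)=t$,
one for each function symbol~$F$. Here $t$ is a term built from the
variables $x_i$, the constants $\underline0$ and $\underline1$, the
binary symbol~$+$, and the function symbols. A term unfolds into a
possibly infinite binary tree. If linear orders are assigned to its
variables, its \emph{value} is the sum of the orders at the leaves of
this tree, from left to right. For a closed term, the addresses of the
leaves labeled $\underline1$ form a deterministic contextfree language
$L\subseteq\{0,1\}^*$, effectively \cite{Cou78} (see also
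\cite{BloE11}). Its value is $(L;\le_\lex)$.

The equations $F(x)=x+F(x)$ and $G(x)=G(x)+x$ define $x\cdot\omega$ and
$x\cdot\omega^*$. So these operations and $\delta$ are available in
schemes.

Fix a degree bound $D$. For $\bar m\in\bN^k$, let $\reg(\bar m)$ be the
tuple of finite orders $\underline{\mu(\bar m)}$, where $\mu$ ranges
over the monomials of degree at most $D$ in $k$ variables. Let
$h:\bN^k\to\bN^\ell$ be affine with coefficients in $\bN$. Then every
entry of $\reg(h(\bar m))$ is a fixed finite sum of entries of
$\reg(\bar m)$. In particular, terms can rename or drop a variable, set
it to $0$, and increment it.

A family of labeled orders $W(\bar m)$ is \emph{algebraic} if, for some
$D$, scheme, and term $t$, the value of $t$ at $\reg(\bar m)$ is
$\lin(W(\bar m))$ for all $\bar m$. A family of tests is algebraic if
both its components are.

\begin{lemma}\label{L-algebraic}
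  Algebraic families of tests are effectively closed under $\wedge$,
  $\vee$, $\bigwedge$, and $\bigvee$. For formulas $\varphi$ without
  $Z$, the families $\tau^\pm_\varphi$ are effectively algebraic.
\end{lemma}

\begin{proof}
  A one-point family $\gamma_{p(\bar m)}$ is algebraic, since its label
  is a polynomial in $\bar m$. The map $\lin$ commutes with sums. This
  covers $\teq$, $\wedge$, and $\vee$.

  For the infinite connectives, let the variables $\bar r$ stand for
  $\reg(\bar m,i)$, and let $\bar r'$ be the tuple of terms for
  $\reg(\bar m,i+1)$. If $s$ is a term for $\lin(\#+S_i)$, then the
  equation $F(\bar r)=s+F(\bar r')$, started at $i=0$, defines
  $\lin(\sum_i(\#+S_i))$. This covers $\bigwedge$.

  For $\bigvee$, let two more variables $u,v$ stand for $\lin(U_i)$ and
  $\lin(V_i)$. The definition of $\vee$ gives terms $u',v',s,t$ in
  $\bar r,u,v$ for the images of $U_{i+1},V_{i+1},L_i,R_i$ under
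  $\lin$. Add the equations
  \[
    F(\bar r,u,v)=F(\bar r',u',v')+s\,,\qquad
    G(\bar r,u,v)=t+G(\bar r',u',v')\,.
  \]
  Started at $i=0$, they define the two infinite sums in
  \eqref{eq:limit}. The order $V_\infty$ is treated in the same
  way.\qed
\end{proof}

\begin{theorem}\label{T-cf-scattered}
  True arithmetic is many-one reducible to the isomorphism problem and
  to the rigidity problem for scattered orders $(L;\le_\lex)$ with $L$
  deterministic contextfree. For isomorphism, this holds even if both
  orders are rigid.
\end{theorem}

\begin{proof}
  Given a sentence $\varphi$ of arithmetic, let
  $\tau^\pm_\varphi=(U^\pm,V^\pm)$. By Proposition~\ref{P-tests} and
  Lemma~\ref{L-lin}, the orders $\lin(U^+)$ and $\lin(V^+)$ are rigid
  and scattered, and they are isomorphic if and only if $\varphi$ is
  true. The scattered order $\lin(U^-\bowtie V^-)$ is rigid if and only
  if $U^-\not\cong V^-$, that is, if and only if $\varphi$ is true.
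  Lemma~\ref{L-algebraic} provides closed terms, and hence
  deterministic pushdown automata, for all three orders.\qed
\end{proof}

\subsection{Arbitrary orders}

We now let a test refer to itself.

\begin{theorem}\label{T-cf}
  The set of deterministic contextfree languages
  $L\subseteq\{0,1\}^*$ such that $(L;\le_\lex)$ is rigid is
  $\Pi^1_1$-complete.
\end{theorem}

\begin{proof}
  Membership is clear. For hardness, we reduce from well-foundedness of
  primitive recursive trees of finite sequences of natural numbers.
  Given such a tree, let $E(c,j)$ be an arithmetical formula saying
  that $c$ and $j$ are codes of nodes and that $j$ is a child of $c$.
  Let $c_1$ code the root. With fresh series $X$, $Y$, $\langle$, and
  $\rangle$, set
  \[
    (P_{d,c},Q_{d,c})=\bigvee_j\Bigl(\tau^+_E(c,j)\wedge
      \bigl(\langle_d+X_j+\rangle_d\,,\ \langle_d+Y_j+\rangle_d\bigr)\Bigr)\,.
  \]
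  The letters $X_j$ and $Y_j$ are the placeholders. Let $\theta$ be any
  renaming of them. By Lemma~\ref{L-exists}:
  \begin{itemize}
  \item[$(*)$] $(\theta P_{d,c},\theta Q_{d,c})$ succeeds if and only
    if $E(c,j)$ and $\theta X_j=\theta Y_j$ for some $j$. If it does
    not succeed, it is rigid.
  \end{itemize}

  Let $U_{d,c}$ and $V_{d,c}$ arise from $P_{d,c}$ and $Q_{d,c}$ by
  replacing each $X_j$ by $P_{d+1,j}$ and each $Y_j$ by $Q_{d+1,j}$,
  then each placeholder in these by the corresponding order with index
  $d+2$, and so on. Their points are the points other than placeholders
  that appear after finitely many rounds. We call this number of rounds
  the \emph{depth} of a point. Thus $U_{d,c}$ is $P_{d,c}$ with
  $U_{d+1,j}$ in place of $X_j$ and $V_{d+1,j}$ in place of $Y_j$, and
  similarly for $V_{d,c}$. The inserted orders contain only brackets
  with indices above $d$, so Lemma~\ref{L-subst} applies.

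  These families are algebraic. Indeed, take the scheme for $P_{d,c}$
  and $Q_{d,c}$ from Lemma~\ref{L-algebraic} and add two function
  symbols for them. Then replace the terms for $X_j$ and $Y_j$ by calls
  of these two symbols with the arguments $\reg(d+1,j)$. It therefore
  suffices to show that $U_{1,c_1}\bowtie V_{1,c_1}$ is rigid if and
  only if the tree is well-founded.

  Suppose it is well-founded. By Lemma~\ref{L-subst} and $(*)$,
  $U_{d,c}\cong V_{d,c}$ implies $U_{d+1,j}\cong V_{d+1,j}$ for some
  $j$ with $E(c,j)$. Iterating this would give an infinite branch.
  Hence $U_{d,c}\not\cong V_{d,c}$ for all $d$ and $c$. Again by
  Lemma~\ref{L-subst} and $(*)$, an automorphism of $U_{d,c}$ or
  $V_{d,c}$ fixes all points of depth $0$ and maps every inserted order
  onto itself. By induction on the depth, it fixes all points. So
  $U_{1,c_1}\bowtie V_{1,c_1}$ is rigid.

  Suppose now that $c_1,c_2,\dots$ is an infinite branch. Let
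  $\theta_d$ identify $X_{c_{d+1}}$ with $Y_{c_{d+1}}$ and no other
  placeholders. By $(*)$, there are isomorphisms
  $g_d:\theta_dP_{d,c_d}\to\theta_dQ_{d,c_d}$. We define maps
  $f_d:U_{d,c_d}\to V_{d,c_d}$ and $f'_d:V_{d,c_d}\to U_{d,c_d}$ for
  all $d$ simultaneously, by induction on the depth of the argument. On
  points of depth $0$, let $f_d$ be $g_d$. The order inserted at a
  point $x$ is mapped to the order inserted at $g_d(x)$
  \begin{itemize}
  \item by the identity if $x$ and $g_d(x)$ carry the same placeholder,
  \item by $f_{d+1}$ if they carry $X_{c_{d+1}}$ and $Y_{c_{d+1}}$,
    respectively, and
  \item by $f'_{d+1}$ in the remaining case.
  \end{itemize}
  Define $f'_d$ in the same way from $g_d^{-1}$. By induction on the
  depth, $f_d$ and $f'_d$ are mutually inverse and preserve depth,
  labels, and order. Hence $U_{1,c_1}\cong V_{1,c_1}$, and
  $U_{1,c_1}\bowtie V_{1,c_1}$ is not rigid.\qed
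\end{proof}

\section{Automorphisms of scattered linear orders on trees}\label{S-trees}

The self-reference in the last proof destroys scatteredness. Tree
automata can bound it by an ordinal, and then the orders stay
scattered.

Let $0<\alpha<\omega^\omega$ and write $\alpha=\beta+\omega^r$, where
$\omega^r$ is the last summand of the Cantor normal form. For
$j\in\bN$, set $\alpha[j]=\beta+\omega^{r-1}j$ if $r>0$ and
$\alpha[j]=\beta$ if $r=0$. Let $H_0=\emptyset$ and let $H_\alpha$ be
the Turing jump of
\[
  Z_\alpha=\{(j,c)\mid c\in H_{\alpha[j]}\}\,.
\]
The set $H=\{(k,c)\mid c\in H_{\omega^k}\}$ has the degree
$\mathbf 0^{(\omega^\omega)}$.

\begin{theorem}\label{T-tree}
  The set $H$ is many-one reducible to rigidity of scattered tree
  automatic linear orders, and this problem is decidable with the
  oracle $H$.
\end{theorem}

We first construct the orders, then their presentations, and finally
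prove the theorem.

\subsection{The orders}

Fix a formula $\Theta(c)$ that defines the Turing jump of $Z$ and
applies $Z$ to bound variables only. Choose distinct placeholders
$X^\pm_{j,c}$ and $Y^\pm_{j,c}$ from fresh series. Let the
\emph{skeletons} $(P^\pm_{d,c},Q^\pm_{d,c})$ be the tests
$\tau^\pm_\Theta(c)$ formed with
\[
  \rho^\pm(j,c')=\bigl(\langle_d+X^\pm_{j,c'}+\rangle_d\,,\
                       \langle_d+Y^\pm_{j,c'}+\rangle_d\bigr)\,.
\]
We define tests $(U^\pm_{d,\alpha,c},V^\pm_{d,\alpha,c})$ by recursion
on $\alpha$. For $\alpha=0$, take $(a_0,a_1)$ for the sign $+$ and
$(a_0,a_0)$ for the sign $-$. For $\alpha>0$, take the skeleton
$(P^\pm_{d,c},Q^\pm_{d,c})$ and, for both signs $s$, replace each
$X^s_{j,c'}$ by $U^s_{d+1,\alpha[j],c'}$ and each $Y^s_{j,c'}$ by
$V^s_{d+1,\alpha[j],c'}$.

\begin{lemma}\label{L-transfinite}
  These tests are rigid and scattered. The test with sign $+$ succeeds
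  if and only if $c\in H_\alpha$, and the test with sign $-$ if and
  only if $c\notin H_\alpha$.
\end{lemma}

\begin{proof}
  We use induction on $\alpha$, the case $\alpha=0$ being clear. For
  $\alpha>0$, rename the placeholders according to the isomorphism
  types of the inserted orders. By the induction hypothesis, the
  renamed tests $\rho^\pm$ satisfy the assumptions of
  Proposition~\ref{P-tests} for $Z=Z_\alpha$. So the claim holds for
  the renamed skeletons. The inserted orders are rigid and scattered
  and contain only brackets with indices above $d$. Hence
  Lemma~\ref{L-subst} gives the claim.\qed
\end{proof}

\subsection{The presentations}

Call a number associated with a tree a \emph{count} if it is the size
of an MSO-definable set of its nodes. Suppose that the underlying order
of $W$ is tree automatic, and that its universe splits into finitely
many regular sets on each of which the label is a polynomial over $\bN$
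in counts. We then call $W$ \emph{counted}. In this case, $\lin(W)$ is
effectively tree automatic. Indeed, the value of a monomial is the
number of ways to mark one node for each of its factors. Such markings
can be ordered lexicographically, and $\delta$ can be appended as in
Lemma~\ref{L-names-automatic}.

\begin{lemma}\label{L-skeleton}
  The underlying orders of the four skeletons do not depend on $d$ and
  $c$, and they are tree automatic. The label of a point is one of
  finitely many polynomials in $d$, $c$, and counts, selected by a
  regular property. The points carrying $X^+$, $X^-$, $Y^+$, and $Y^-$
  form regular sets, and the two indices of a placeholder are counts.
\end{lemma}

\begin{proof}
  We follow the construction of $\tau^\pm_\Theta$ and make sure that
  the index of every infinite connective is a count. Only labels depend
  on the values of variables. For $\wedge$, $\vee$, and $\bigwedge$, a
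  point consists of the number of its summand, written in unary, a tag
  for its place in the summand, and possibly a point of a constituent.
  We put these into different subtrees of a new root.

  For $\bigvee_i(S_i,T_i)$, number the summands $B(\cdot,\cdot)$ of
  $U_{i+1}$ and $V_{i+1}$ by integers, giving $0$ to the one that
  contains the distinguished copy of $U_i$ or $V_i$. The \emph{digit}
  of a point at level $i$ is the pair $(n,s)$, where $n$ is the number
  of its summand and $s\in\{1,2,3,4\}$ tells in which of the four parts
  of the summand it lies. If $s=2$, we continue at level $i-1$.

  A point of $U_\infty$ or $V_\infty$ is thus given by digits at levels
  $i,i+1,\dots$, almost all equal to $(0,2)$. All digits above level
  $i$ have $s=2$, and the digit at level $i$ has $s\ne2$ unless $i=0$.
  If that digit has $s=4$, the point also comprises a point $e$ of
  $S_i$ or $T_i$. Reading the digits downwards, an automaton can track
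  whether it is in a copy of $U$ or $V$ and whether $e$ belongs to
  $S_i$ or $T_i$.

  Write the digit of level $\ell$ into a side tree at depth $\ell$ of a
  path, attach $e$ to the digit of level $i$, and omit the trailing
  digits $(0,2)$. Two points are compared lexicographically by their
  digits at the highest level where these differ, or by their points
  $e$ if there is no such level. This order is automatic, and $i$ is a
  count.\qed
\end{proof}

\begin{lemma}\label{L-tree-automatic}
  The orders $U^\pm_{1,\omega^k,c}$ and $V^\pm_{1,\omega^k,c}$ are
  counted, effectively in $k$ and $c$.
\end{lemma}

\begin{proof}
  A point is a sequence $x_1,\dots,x_n$ of points of skeletons, which
  we call \emph{pieces}. Set $\alpha_1=\omega^k$. If $x_s$ carries a
  placeholder with first index $j$, set $\alpha_{s+1}=\alpha_s[j]$. The
  sequence ends when $x_s$ carries no placeholder or $\alpha_{s+1}=0$.
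  Otherwise, the placeholder determines the skeleton that contains
  $x_{s+1}$. The sequences are ordered lexicographically.

  We assemble the pieces into one tree, giving each a level in
  $\{0,\dots,k\}$. The piece $x_1$ is placed at the root and has level
  $k$. Let a piece of level $r>0$ carry a placeholder with first index
  $j$. By Lemma~\ref{L-skeleton}, $j$ is the size of a definable set of
  its nodes. These nodes become \emph{slots} of level $r-1$. The next
  piece is always attached, as an additional child, to the first free
  slot in preorder among those of least level. It receives the level of
  that slot. By induction on $s$, after $x_s$ has been placed we have
  \[
    \alpha_{s+1}=\omega^{k-1}n_{k-1}+\dots+\omega n_1+n_0\,,
  \]
  where $n_r$ is the number of free slots of level $r$. In particular,
  a free slot exists if and only if $\alpha_{s+1}>0$.

  View the pieces as nodes of a tree of height at most $k$, with
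  children ordered by their slots. Then $x_1,\dots,x_n$ is the preorder
  of this tree, so the order of the pieces is MSO-definable. The
  assembled trees are characterized by the following conditions:
  \begin{itemize}
  \item every piece but the last carries a placeholder, and every piece
    lies in the correct skeleton;
  \item no free slot precedes a used slot in this preorder;
  \item the last piece carries no placeholder, or no slot is free.
  \end{itemize}
  Hence they form a regular set. The position of $x_{s+1}$ depends only
  on $x_1,\dots,x_s$. So the first differing pieces of two points start
  at the same node. They can be located in MSO and compared by
  Lemma~\ref{L-skeleton}, and the order is automatic.

  If $x_n$ carries a placeholder, the label of the point is $a_0$ or
  $a_1$, depending only on the series of this placeholder. Otherwise,
  it is the label of $x_n$ in its skeleton. The parameter $d$ of this
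  skeleton is the number $n$ of pieces. Its other parameter is the
  given constant $c$ if $n=1$, and the second index of the placeholder
  at $x_{n-1}$ otherwise. Both numbers that depend on the point are
  counts.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{T-tree}]
  Let $W=U^-_{1,\omega^k,c}\bowtie V^-_{1,\omega^k,c}$. This labeled
  order is counted by Lemma~\ref{L-tree-automatic}, so we can compute a
  tree automatic presentation of $\lin(W)$. By
  Lemmas~\ref{L-transfinite} and~\ref{L-lin}, $\lin(W)$ is scattered,
  and it is rigid if and only if $(k,c)\in H$.

  For the upper bound, consider a scattered tree automatic order. Write
  $a\approx_\alpha b$ if some isomorphism $[a]_\alpha\to[b]_\alpha$
  maps $a$ to $b$. The relation $\approx_0$ always holds. We have
  $a\approx_{\alpha+1}b$ if and only if $a\approx_\alpha b$ and, for
  all $i\in\bZ$, the $\sim_\alpha$-classes $i$ steps from $a$ and from
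  $b$ either both fail to exist or contain points
  $a'\approx_\alpha b'$. For a limit $\lambda$, we have
  $a\approx_\lambda b$ if and only if $a\approx_\alpha b$ for all
  $\alpha<\lambda$. Indeed, $[a]_\lambda$ is the sum of $\{a\}$ and the
  left and right parts of the sets
  $[a]_{\alpha+1}\setminus[a]_\alpha$, and $a\approx_{\alpha+1}b$
  yields isomorphisms between the corresponding parts for $a$ and $b$.

  So $\sim_\alpha$ and $\approx_\alpha$ arise from their predecessors
  by fixed arithmetical definitions. By effective transfinite
  recursion, the oracle $H$ decides all arithmetical statements about
  them, uniformly in $\alpha<\omega^\omega$. Search for such an
  $\alpha$ for which all points are $\sim_\alpha$-equivalent. It exists
  by \cite{Hus13}. The order is rigid if and only if
  $a\approx_\alpha b$ implies $a=b$.\qed
\end{proof}

\section{Open questions}

The infinite disjunction of Lemma~\ref{L-exists} produces orders of
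infinite rank, so it gives no lower bound for scattered word automatic
orders. Their rigidity problem is $\Pi^0_1$-hard~\cite{Kus12} and
reducible to true arithmetic~\cite{KusLL13,Kus12}. Is it arithmetical?
For polynomial growth, Theorem~\ref{T-poly} leaves a gap of one level
for rigidity, and we do not know whether isomorphism is decidable.

Scattered deterministic contextfree orders have rank below
$\omega^\omega$~\cite{BloE11}, so the upper bound argument from
Theorem~\ref{T-tree} applies to them. Their isomorphism and rigidity
problems therefore lie between $\mathbf 0^{(\omega)}$ and
$\mathbf 0^{(\omega^\omega)}$. We know neither their exact degrees nor
whether isomorphism becomes decidable when the rank is finite.

\end{document}
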